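\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\rem}{\noindent\textbf{Remark: }}
\newcommand{\qed}{\mbox{ }\hfill Q.E.D.}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\NCR}{\mathrm{NCR}}
\newcommand{\zj}{\tilde{0}}

\begin{document}

\title{Randomness for Infinite Time Turing Machines:\\ Lowness, Cupping, and Continuous Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat two problems about randomness for infinite time Turing machines (ITTMs). We: 1) prove that a real is low for ITTM-randomness exactly when it is eventually writable, and that for every other real a Posner--Robinson theorem holds with an ITTM-random witness; 2) take up a question of Carl and Schlicht on the reals that are ITTM-random for no continuous measure, and show that this class, unlike its $\Pi^1_1$ counterpart, has no description in terms of $L_{\Sigma^x}[x]$. The method for 1) is to keep a machine's whole tape in a single real number, as in Welch's work on transfinite Blum-Shub-Smale machines, and to use the fluctuations of that number to share out measure.
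\end{abstract}

\section{Introduction}

An infinite time Turing machine \cite{HL} runs an ordinary Turing program through transfinite time. It can produce a real in three ways. The real is \emph{writable} if it is the output of a halting run, \emph{eventually writable} if the output tape settles on it, and \emph{accidentally writable} if it merely appears at some stage. Welch \cite{W00} identified these three classes as the reals of three levels $L_\lambda\prec_{\Sigma_1}L_\zeta\prec_{\Sigma_2}L_\Sigma$ of the constructible hierarchy.

Carl and Schlicht \cite{CS} call a real \emph{ITTM-random} if it lies in no null set that such a machine can semi-decide. They showed that this strengthening of $\Pi^1_1$-randomness has a universal test and satisfies van Lambalgen's theorem. Angl\`es d'Auriac and Monin \cite{AM} compared it with the other randomness notions attached to levels of $L$, and developed the parallel theory for category.

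A basic problem about any randomness notion is to find the oracles that are \emph{low} for it, meaning that every random real stays random relative to them. For Martin-L\"of randomness these are the $K$-trivial reals (Nies \cite{Ni}). Day and Miller \cite{DM} showed that they are also the reals which no incomplete random real joins above $0'$. Hjorth and Nies \cite{HN} asked whether a non-hyperarithmetic real can be low for $\Pi^1_1$-randomness. This was linked to a cupping property in \cite{CNY}, and was answered by Greenberg and Monin \cite{GM}: it cannot, and every non-hyperarithmetic real is joined above Kleene's $\mathcal O$ by a $\Pi^1_1$-random. Our main subject is the same problem for ITTMs.\\

\noindent\textbf{Question} \emph{Which reals are low for ITTM-randomness?}\\

It follows quickly from \cite{CS} that eventually writable reals are low. So the literal analogue of the hyperarithmetic answer, the class of writable reals, is too small. We know of no earlier work on the converse. Section 3 settles it.\\

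\noindent\textbf{Theorem \ref{low}} \emph{The following are equivalent for a real $z$: (i) $z$ is eventually writable; (ii) $z$ is low for ITTM-randomness; (iii) $\Sigma^{y\oplus z}=\Sigma$ for every ITTM-random $y$.}\\

Write $x\leq_\infty y$ if $x$ is writable from $y$, and $\tilde x$ for the eventual jump of $x$. We obtain a form of the Posner--Robinson theorem \cite{PR}.\\

\noindent\textbf{Corollary \ref{PR}} \emph{If $z$ is not eventually writable and $z\oplus\zj\leq_\infty w$, then there is an ITTM-random $y$ with $y\oplus z\equiv_\infty\tilde y\equiv_\infty w$.}\\

The difficulty is that a construction meeting all the requirements in $L_\Sigma$ needs $\zeta$ as a parameter, while a machine cannot recognise $\zeta$. It has to act for every ordinal that might be $\zeta$, and the wrong guesses together must use only a finite amount of measure.

Our way round this comes from Welch \cite{W21}. To simulate an ITTM on a Blum-Shub-Smale machine with a Liminf rule, he stores the entire tape in one real register. He also shows (Lemma 4.2 there, and its proof) that such a register has the same value at $\zeta$ and at $\Sigma$, and never drops below that value in between. Elsewhere in that paper an ordinal is detected as the first place where a counter has infinite Liminf. We combine these ideas. We read the tape of the universal machine at time $\gamma$ as a real number, and let $r(\gamma)$ be its average over all inputs. The \emph{share} of a guess $\xi$ is the margin by which $r$ has stayed above $r(\xi)$ since time $\xi$. The shares add up to at most $1$, and the share of $\zeta$ runs out exactly at $\Sigma$. In Section 2 we characterise ITTM-randomness by tests whose measure is bounded in terms of that share. They resemble the tests bounded by cost functions in \cite{BGKNT}.

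Section 4 turns to the class $\NCR$ of reals that are not ITTM-random for any continuous measure. Such classes were introduced by Reimann and Slaman \cite{RS}. For $\Pi^1_1$-randomness, Chong and Yu \cite{CY} proved that one gets exactly $\{x: x\in L_{\omega_1^x}\}$. Among the closing problems of \cite{CS} is the following.\\

\noindent\textbf{Question} \emph{Does $\NCR$ have a concrete description?}\\

The natural guess is $\{x:x\in L_{\lambda^x}\}$. The question is informal. We answer it negatively for all descriptions of this kind.\\

\noindent\textbf{Corollary \ref{nolocal}} \emph{No Borel set with a constructible code agrees with $\NCR$ on $\{x:\Sigma^x=\Sigma\}$. Hence there is no formula $\varphi$ with $\NCR=\{x: L_{\Sigma^x}[x]\models\varphi(x)\}$.}\\

\noindent If $0^\sharp$ exists, then $\NCR$ is not even $\Sigma^1_2$ (Theorem \ref{sharp}).\\

\noindent\textbf{Preliminaries}\\

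Reals are elements of $2^\omega$, $\mu$ is the coin-tossing measure, and $[\sigma]$ is the set of reals extending the string $\sigma$. We write $x+y$ for the pointwise sum modulo $2$. At limit times each cell takes the Liminf of its earlier values, the head returns to the start, and the machine enters its limit state.

Fix a universal program which, on input $x$, simulates all programs on that input and never halts. Number its cells $1,2,\ldots$. For $i\geq1$ let $C_{i,\gamma}$ be the set of inputs for which cell $i$ holds $1$ at time $\gamma$. Let $C_{0,\gamma}$ be $2^\omega$ for successor $\gamma$, and empty otherwise. Put $s_\gamma(x)=\{i:x\in C_{i,\gamma}\}$. A pair of limit ordinals $\xi<\theta$ is a \emph{loop for $x$} if $s_\xi(x)=s_\theta(x)$ and $s_\xi(x)\subseteq s_\gamma(x)$ for all $\gamma\in[\xi,\theta]$. We use two known theorems.

\begin{theorem}[Welch \cite{W00,W09}]\label{welch} Let $x$ be a real.

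(a) The reals writable, eventually writable and accidentally writable from $x$ are those of $L_{\lambda^x}[x]\prec_{\Sigma_1}L_{\zeta^x}[x]\prec_{\Sigma_2}L_{\Sigma^x}[x]$ respectively. The first two structures are admissible, and the third is a union of smaller admissible levels. In all three, every set is countable.

(b) $\Sigma^x$ is the least $\theta$ such that $L_\xi[x]\prec_{\Sigma_2}L_\theta[x]$ for some $\xi<\theta$.

(c) $(\zeta^x,\Sigma^x)$ is a loop for $x$, and no loop $(\xi,\theta)$ for $x$ has $\theta<\Sigma^x$.
\end{theorem}

A real is \emph{random over} a model if it avoids every null Borel set coded in that model.

\begin{theorem}[Carl and Schlicht \cite{CS}]\label{cs}
(a) A real $y$ is ITTM-random relative to $z$ if and only if $y$ is random over $L_{\Sigma^z}[z]$ and $\Sigma^{y\oplus z}=\Sigma^z$.

(b) If $y$ is ITTM-random and $u$ is ITTM-random relative to $y$, then $y\oplus u$ is ITTM-random.
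\end{theorem}

Part (a) is Theorem 4.4 of the arXiv version of \cite{CS}, relativised to $z$. As there are only countably many programs, almost every real is ITTM-random relative to a given $z$.

\begin{definition} A real $x$ is \emph{tame} if $\Sigma^x=\Sigma$. For tame $x$ we write $M_x$ for $L_\Sigma[x]$.
\end{definition}

If $x\leq_\infty y$ then $\Sigma\leq\Sigma^x\leq\Sigma^y$. So a real writable from a tame real is tame.

\begin{lemma}\label{tame}
(a) $x$ is tame iff $L_\zeta[x]\prec_{\Sigma_2}L_\Sigma[x]$, iff $(\zeta,\Sigma)$ is a loop for $x$. In this case $\zeta^x=\zeta$.

(b) If $y$ is tame and $z\in L_\zeta$, then $y\oplus z$ is tame and $M_{y\oplus z}=M_y$.

(c) If $w$ is not tame then $\lambda^w>\Sigma$. If also $z\leq_\infty w$, then every real of $L_{\Sigma+1}[z]$ is writable from $w$.

(d) If $x$ is tame then $L_\zeta[x]\cap L_\Sigma=L_\zeta$.
\end{lemma}

\pf (a) Let $x$ be tame. Relativising formulae to $L$ gives $L_{\zeta^x}\prec_{\Sigma_2}L_\Sigma$. If $\zeta^x\neq\zeta$, the smaller of $L_\zeta,L_{\zeta^x}$ would be $\Sigma_2$-elementary in the larger, against Theorem \ref{welch}(b). So $\zeta^x=\zeta$, and the other two conditions follow. Either of them implies $\Sigma^x\leq\Sigma$, by Theorem \ref{welch}(b),(c).

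(b) We have $L_\alpha[y\oplus z]=L_\alpha[y]$ whenever $\alpha\geq\zeta$ and $L_\alpha[y]$ is admissible, and so also for $\alpha=\Sigma$. Apply (a).

(c) The $\Sigma_1$ sentence ``there are $\xi<\theta$ with $L_\xi\prec_{\Sigma_2}L_\theta$'' holds in $L_{\Sigma^w}[w]$, hence in $L_{\lambda^w}[w]$. This admissible set therefore contains $\Sigma$. If it contains $z$, it contains $L_{\Sigma+1}[z]$.

(d) The statement ``$a\in L$'' is $\Sigma_1$. \qed\\

For tame $x$, a statement $\exists u\forall v\,\psi$ that is $\Sigma_2$ with parameters in $L_\zeta[x]$, and true in $M_x$, has a witness $u\in L_\zeta[x]$ that works in $M_x$. We call this \emph{reflection}.

The \emph{eventual jump} $\tilde x$ is the $\Sigma_2$-theory of $(L_{\zeta^x}[x],\in,x)$. It lies in $L_{\Sigma^x}[x]\setminus L_{\zeta^x}[x]$ (see \cite{W00}). By (c) and (d), a real $w$ fails to be tame exactly when $\zj\leq_\infty w$.

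Since $M_z$ is not admissible, we need to say which constructions can be carried out in it.

\begin{definition} Let $z$ be tame. A \emph{$z$-operation} is a total function from some $(M_z)^k$ to $M_z$ that is $\Sigma_1$-definable over $M_z$ with $z$ as its only parameter. An \emph{operation} is a $0$-operation.
\end{definition}

\begin{lemma}\label{collect} If $F$ is a $z$-operation, so is $(a,p)\mapsto\langle F(u,p):u\in a\rangle$.
\end{lemma}

\pf The totality of $F$ is $\Pi_2$, so it holds in $L_\zeta[z]$. By admissibility, $L_\zeta[z]$ satisfies ``for all $a,p$ some transitive set contains the displayed sequence and witnesses for all its values''. This sentence is $\Pi_2$, so it holds in $M_z$. \qed\\

Hence $z$-operations are closed under composition, definition by cases, recursion on the natural numbers, and bounded quantification. They are also closed under searching for the least object with a property decided by a $z$-operation, provided one always exists. ``Choose'' will mean ``take the least in the canonical order of $L[z]$''. On ordinal arguments, an operation is also a $z$-operation, and a $z$-operation is a $(y\oplus z)$-operation when $y\oplus z$ is tame.

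Borel sets are handled through real codes, and closed sets through trees. We use these standard facts (see \cite{Sa,Mo}). Being a Borel code is a $\Pi^1_1$ property. So are membership, inclusion, countability, and comparison of measure with a rational, for coded sets. Let $B$ have code $c$. If $\mu(B)>q$, then $B$ has a closed subset of measure $>q$ that is hyperarithmetic in $c$. By intersecting with a clopen set we can put its measure in any given interval $(q,q']$. If $B$ is countable, its members are hyperarithmetic in $c$. Otherwise it has a perfect subset whose tree is recursive in the hyperjump of $c$.

By Theorem \ref{welch}(a), the hyperjump and the choice of an enumeration of a set are $z$-operations. So $z$-operations can decide all the properties just listed, find such subsets, and form the union or intersection of a set of coded Borel sets. In particular, a code for $C_{i,\gamma}$ is given by an operation of $i$ and $\gamma<\Sigma$, by recursion along $\gamma$ inside an admissible level. A $z$-operation of $\gamma$ gives a code for
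$$N^z_\gamma=\text{the union of the null Borel sets coded in }L_\gamma[z].$$

\section{A real-valued register and its tests}

\subsection{Shares and deadlines}

\begin{definition} For $\gamma<\Sigma$ and $\xi<\beta<\Sigma$ put
$$r(\gamma)=\sum_{i<\omega}2^{-i-1}\mu(C_{i,\gamma}),\qquad
b(\xi,\beta)=\max\Big\{0,\ \inf_{\xi<\gamma\leq\beta}r(\gamma)-r(\xi)\Big\}.$$
We call $b(\xi,\beta)$ the \emph{share} of $\xi$ at time $\beta$.
\end{definition}

Both functions are operations, and $b$ is non-increasing in $\beta$. Almost every real is tame. So for $\zeta\leq\gamma<\Sigma$ we have
\begin{equation}\label{diff}
\mu(C_{i,\zeta}\setminus C_{i,\gamma})=0,\qquad
r(\gamma)-r(\zeta)=\sum_i2^{-i-1}\mu(C_{i,\gamma}\setminus C_{i,\zeta}).
\end{equation}

\begin{lemma}\label{share}
(a) $\sum_{\xi<\beta}b(\xi,\beta)\leq1$ for every $\beta<\Sigma$.

(b) If $\eta<\xi<\beta$ and $b(\xi,\beta)>0$, then $b(\eta,\beta)=b(\eta,\xi)$.

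(c) $b(\zeta,\beta)>0$ for all $\beta\in(\zeta,\Sigma)$, and $b(\zeta,\beta)\to0$ as $\beta\to\Sigma$.
\end{lemma}

\pf (a) The share $b(\xi,\beta)$ is the length of the possibly empty open interval from $r(\xi)$ up to $\inf_{\xi<\gamma\leq\beta}r(\gamma)$. If $\eta<\xi$, the interval for $\eta$ lies below $r(\xi)$. So these subintervals of $[0,1]$ are disjoint.

(b) All values of $r$ on $(\xi,\beta]$ exceed $r(\xi)$. So $r$ has the same infimum on $(\eta,\beta]$ as on $(\eta,\xi]$.

(c) Let $\zeta<\gamma<\Sigma$. For tame $x$ the inclusion $s_\zeta(x)\subseteq s_\gamma(x)$ is proper. For successor $\gamma$ this is due to the index $0$, and for limit $\gamma$ equality would make $(\zeta,\gamma)$ a loop. Hence $r(\gamma)>r(\zeta)$.

Suppose $b(\zeta,\beta)=0$. Then there are distinct $\gamma_k\in(\zeta,\beta]$ with $r(\gamma_k)\to r(\zeta)$. Passing to a subsequence, we may assume that they increase to a limit $\gamma\leq\beta$. The limit rule gives $C_{i,\gamma}\subseteq\liminf_kC_{i,\gamma_k}$. By Fatou's lemma and (\ref{diff}),
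$$\mu(C_{i,\gamma}\setminus C_{i,\zeta})\leq\liminf_k\mu(C_{i,\gamma_k}\setminus C_{i,\zeta})=0$$
for every $i$. So $r(\gamma)=r(\zeta)$, a contradiction.

If $b(\zeta,\beta)$ does not tend to $0$, there is a rational $q>r(\zeta)$ such that $L_\Sigma\models\exists\alpha\,\forall\gamma>\alpha\ (r(\gamma)>q)$. By reflection some $\alpha<\zeta$ is a witness. Then $r(\zeta)>q$, which is absurd. \qed\\

Let $X_\beta=\{\xi<\beta:b(\xi,\beta)>0\}$. The \emph{level} $\ell(\xi,\beta)$ of $\xi\in X_\beta$ is the $n$ with $2^{-n-1}<b(\xi,\beta)\leq2^{-n}$. Write $X=X_\zeta$ and $\ell(\xi)=\ell(\xi,\zeta)$. Parts (a) and (b) of the lemma give
\begin{equation}\label{kraft}
\sum_{\xi\in X_\beta}2^{-\ell(\xi,\beta)}\leq2,
\end{equation}
\begin{equation}\label{freeze}
X_\xi=X\cap\xi\ \text{ and }\ \ell(\eta,\xi)=\ell(\eta)\qquad\text{for }\xi\in X,\ \eta\in X_\xi.
\end{equation}

The $n$th \emph{deadline} $d_n(\xi)$ is the least $\beta\in(\xi,\Sigma)$ with $b(\xi,\beta)\leq2^{-n}$, if there is one. If $\xi\in X_\beta$ and $n\leq\ell(\xi,\beta)$, then $d_n(\xi)$ is defined and at most $\beta$. By Lemma \ref{share}(c), the ordinals $d_n=d_n(\zeta)$ are all defined, and form a non-decreasing sequence cofinal in $\Sigma$.

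\subsection{Timely tests}

\begin{definition} Let $z$ be tame. A family $(a^\xi_n)$, indexed by the pairs for which $d_n(\xi)$ is defined, is \emph{$z$-timely} if $a^\xi_n=F(\xi,d_n(\xi),n)$ for some $z$-operation $F$. It is \emph{timely} if it is $0$-timely. We write $a_n$ for $a_n^\zeta$. A $z$-timely family of (coded) Borel sets $(V^\xi_n)$ is \emph{summable} if
$$\sum_{\xi\in X}\mu\big(V^\xi_{\ell(\xi)}\big)<\infty.$$
\end{definition}

The earlier deadlines of $\xi$ can be found by a search below $d_n(\xi)$. So a $z$-timely family may be defined by recursion on $n$, where step $n$ applies a $z$-operation to $\xi$, $d_n(\xi)$, $n$, the previous terms, and the terms up to $n$ of other $z$-timely families. By (\ref{kraft}), a family is summable if $\mu(V^\xi_n)\leq c\,2^{-n}$ for a constant $c$ and all $\xi,n$.

\begin{lemma}\label{reflect} Let $z$ be tame and let $(V^\xi_n)$ be $z$-timely and summable. If $y\in\bigcap_nV_n$ is random over $M_z$, then $y\oplus z$ is not tame.
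\end{lemma}

\pf Suppose $y\oplus z$ is tame. The relation
$$\psi(\xi,\beta)\ \Longleftrightarrow\ \xi\in X_\beta\ \wedge\ y\in V^\xi_{\ell(\xi,\beta)}$$
is $\Delta_1$ over $M_{y\oplus z}$ in the parameter $y\oplus z$. For each $\eta<\zeta$, the statement $\exists\xi>\eta\ \forall\beta>\xi\ \psi(\xi,\beta)$ holds there, with $\zeta$ as witness. By reflection it has a witness $\xi<\zeta$. Taking $\beta=\zeta$, we find that $y$ belongs to
$$\bigcap_{\eta<\zeta}\ \bigcup\big\{V^\xi_{\ell(\xi)}:\xi\in X,\ \xi>\eta\big\}.$$
This set is null by summability, since finite subsets of $X$ are bounded in $\zeta$. It has a code in $M_z$ by Lemma \ref{collect}. This contradicts the randomness of $y$. \qed\\

Now define $U^\xi_{m,n}=2^\omega$ for $n\leq m$, and for $n>m$
$$U^\xi_{m,n}=N^0_{d_n(\xi)}\ \cup\ \bigcup_{i\leq m}\ \bigcap_{d_m(\xi)\leq\gamma\leq d_n(\xi)}\big(C_{i,\gamma}\setminus C_{i,\xi}\big).$$
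These sets are timely in $n$, uniformly in $m$.

\begin{theorem}\label{tests} We have $\mu(U_{m,n})\leq2^{m+2-n}$. A real is ITTM-random if and only if it lies outside $\bigcup_m\bigcap_nU_{m,n}$.
\end{theorem}

\pf The bound is trivial for $n\leq m$, so let $n>m$. The quantity $r(\gamma)-r(\zeta)$ exceeds $2^{-m}$ on $(\zeta,d_m)$, and has infimum at most $2^{-n}$ on $(\zeta,d_n]$. So its infimum on $[d_m,d_n]$ is at most $2^{-n}$. By (\ref{diff}), the $i$th intersection in $U_{m,n}$ has measure at most $2^{i+1-n}$. Summing over $i\leq m$ gives the bound.

$(\Rightarrow)$ Fix $m$. Let $V^\xi_n$ be $U^\xi_{m,n}$ if this has measure at most $2^{m+2-n}$, and empty otherwise. This family is timely and summable, and $V_n=U_{m,n}$. By Lemma \ref{reflect} and Theorem \ref{cs}(a), no ITTM-random real lies in $\bigcap_nU_{m,n}$.

$(\Leftarrow)$ Suppose $x$ is not ITTM-random. If it is not random over $L_\Sigma$, then $x\in N^0_{d_m}$ for some $m$, and so $x\in\bigcap_nU_{m,n}$. Otherwise $x$ is not tame, by Theorem \ref{cs}(a). Also $x$ avoids the null sets in (\ref{diff}), so $s_\zeta(x)\subseteq s_\gamma(x)$ for all $\gamma\in[\zeta,\Sigma]$. As $(\zeta,\Sigma)$ is not a loop for $x$, there is some $i\in s_\Sigma(x)\setminus s_\zeta(x)$. By the limit rule, there is $m\geq i$ with $x\in C_{i,\gamma}$ for all $\gamma\in[d_m,\Sigma)$. Again $x\in\bigcap_nU_{m,n}$. \qed\\

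The rate $2^{-n}$ is critical. Any unbounded improvement on it leaves room for an ITTM-random real.

\begin{lemma}\label{room} Let $z$ be tame. Let $(e^\xi_n)$ be a $z$-timely family of rationals in $(0,1]$, non-increasing in $n$, with $\sup_n2^ne_n=\infty$. Then there is a $z$-timely family of closed sets with $\mu(K^\xi_n)\leq e^\xi_n$, such that $\bigcap_nK_n$ is non-empty and its members are ITTM-random and random over $M_z$.
\end{lemma}

\pf The recursion is the same for every $\xi$, and we suppress $\xi$ while describing it. We define $K_n$ and a counter $m_n$ so that
$$2^{-m_n-1}e_n<\mu(K_n)\leq e_n.$$
Put $m_0=0$ and choose such a $K_0$. Given $K_n$, write $m=m_n$. If $\mu(U_{m,n+1})\leq2^{-m-2}e_{n+1}$, put
$$m_{n+1}=m+1,\qquad A=K_n\setminus\big(N^z_{d_{n+1}}\cup U_{m,n+1}\big).$$
Otherwise put $m_{n+1}=m$ and $A=K_n\setminus N^z_{d_{n+1}}$. In both cases $\mu(A)>2^{-m_{n+1}-1}e_{n+1}$. So we can choose a closed $K_{n+1}\subseteq A$ of the required measure.

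Now take $\xi=\zeta$. For each $m$ there are arbitrarily large $n$ with $2^ne_n\geq2^{2m+4}$, and for these $\mu(U_{m,n})\leq2^{-m-2}e_n$. So the counter passes through every value. By compactness $\bigcap_nK_n$ is non-empty. It is disjoint from each $\bigcap_nU_{m,n}$ and from each $N^z_{d_{n+1}}$, as required. \qed

\begin{corollary}\label{basis} Some ITTM-random real is writable from $\zj$.
\end{corollary}

\pf Apply the lemma with $z=0$ and $e^\xi_n=1$. The sequence of trees for the $K_n$ is a real in $L_{\Sigma+1}$, and the leftmost point of $\bigcap_nK_n$ is arithmetical in it. Use Lemma \ref{tame}(c). \qed

\section{Lowness for ITTM-randomness}

\begin{theorem}\label{low} The following are equivalent for a real $z$:

(i) $z$ is eventually writable;

(ii) every ITTM-random real is ITTM-random relative to $z$;

(iii) $\Sigma^{y\oplus z}=\Sigma$ for every ITTM-random $y$.
\end{theorem}

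\pf (i)$\Rightarrow$(ii). Let $z\in L_\zeta$ and let $y$ be ITTM-random. By Lemma \ref{tame}(b), both $z$ and $y\oplus z$ are tame, and $M_z=L_\Sigma$. Now apply Theorem \ref{cs}(a).

(ii)$\Rightarrow$(iii). If $z$ were not tame, the real of Corollary \ref{basis} would be writable from $z$, and so not random relative to $z$. Hence $z$ is tame, and Theorem \ref{cs}(a) gives (iii).

(iii)$\Rightarrow$(i). Condition (iii) implies that $z$ is tame. By Lemma \ref{tame}(d) it is enough to show that $z\in L_\Sigma$. Call a summable $z$-timely family of closed sets $(K^\xi_n)$ a \emph{trap for $z$} if $\bigcap_nK_n$ is non-empty and its members are ITTM-random and random over $M_z$. By Lemma \ref{reflect}, every $y\in\bigcap_nK_n$ is then a counterexample to (iii). So it remains to build a trap for each tame $z\notin L_\Sigma$. We divide into two cases, using a variant of the traces of Terwijn and Zambella \cite{TZ}.

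\begin{definition} A real $u$ is \emph{traced} if there are $c<\omega$ and a timely family of sets $T^\xi_n\subseteq2^n$, each of size at most $c$, with $u\rs n\in T_n$ for all $n$.
\end{definition}

The family here has no access to an oracle. It is enough to check both conditions for $\xi=\zeta$ and large $n$, since oversized sets can be replaced by $\varnothing$ and finitely many levels can be corrected. Sums and finite variants of traced reals are traced.

\begin{lemma}\label{untraced} If $z$ is tame and not traced, there is a trap for $z$.
\end{lemma}

\pf The plan is to shrink towards two points whose sum is $z$, up to finitely many bits. A test that follows us for ever will trace both points.\\

\noindent\emph{Claim. For each closed $P$ of positive measure coded in $M_z$, there are $u,v\in M_z$ in the set
$$D_P=\{u:\ \inf_n2^n\mu(P\cap[u\rs n])>0\}$$
such that $u+v$ is a finite variant of $z$.}\\

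By the Lebesgue density theorem $\mu(D_P)>0$. By the zero-one law, the finite variants of members of $D_P$ form a conull set. This set meets $D_P+z$, so a suitable pair exists. The condition on the pair is arithmetical in $P$ and $z$. By Kleene's basis theorem there is such a pair recursive in the hyperjump of $P\oplus z$, and so in $M_z$. \qed\ (Claim)\\

Let $(u_P,v_P)$ be the least such pair. Again suppressing $\xi$, we define a counter $m_n$ and closed sets $P_n$ of positive measure, and put
$$K_n=P_n\cap\big([u_{P_n}\rs n]\cup[v_{P_n}\rs n]\big).$$
Start with $m_0=0$ and $P_0=2^\omega$. If $\mu(K_n\setminus U_{m_n,n+1})>0$, put $m_{n+1}=m_n+1$ and choose a closed set of positive measure
$$P_{n+1}\subseteq K_n\setminus\big(U_{m_n,n+1}\cup N^z_{d_{n+1}}\big).$$
Otherwise put $m_{n+1}=m_n$ and $P_{n+1}=P_n$. The family is $z$-timely and decreasing in $n$, and $0<\mu(K^\xi_n)\leq2\cdot2^{-n}$. So it is summable.

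Take $\xi=\zeta$. If $m_n\to\infty$, then $\bigcap_nK_n$ is non-empty, misses each $\bigcap_nU_{m,n}$, and misses $N^z_{d_n}$ for infinitely many $n$. So we have a trap.

Otherwise $m_n$ and $P_n$ have final values $m$ and $P$. Let $u$ be $u_P$ or $v_P$. Take a rational $\varepsilon>0$ with $\mu(P\cap[u\rs n])\geq\varepsilon2^{-n}$ for all $n$. For large $n$ we have $P\cap[u\rs n]\subseteq K_{n-1}$, and $K_{n-1}\setminus U_{m,n}$ is null. Hence $u\rs n\in T_n$ for large $n$, where
$$T^\xi_n=\{\sigma\in2^n:\ \mu(U^\xi_{m,n}\cap[\sigma])\geq\varepsilon2^{-n}\}.$$
This family is timely, and $|T_n|\leq2^{m+2}/\varepsilon$ by Theorem \ref{tests}. So $u_P$ and $v_P$ are traced, and therefore so is $z$, a contradiction. \qed\ (Lemma \ref{untraced})

\begin{lemma}\label{traced} If $z$ is tame and traced, and $z\notin L_\Sigma$, there is a trap for $z$.
\end{lemma}

\pf Let $(T^\xi_n)$ and $c$ witness that $z$ is traced. A guess $\xi$ with $z\rs n\notin T^\xi_n$ is visibly wrong. When this rules out most of the guesses near level $n$, we can let the survivors keep their measure for a few more levels. In this way we define a family $(e^\xi_n)$ as in Lemma \ref{room} with $\sum_{\xi\in X}e^\xi_{\ell(\xi)}<\infty$. That lemma then provides the trap.

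For $\xi<\Sigma$, $n,k<\omega$ and $\sigma\in2^n$ put
$$W_\xi(n,k)=\{\eta\in X_\xi:\ n\leq\ell(\eta,\xi)\leq n+k\},\qquad
Z_\xi(\sigma,k)=\{\eta\in W_\xi(n,k):\ \sigma\in T^\eta_n\}.$$
These sets are finite by (\ref{kraft}). They are given by operations, since $d_n(\eta)\leq\xi$ for $\eta\in W_\xi(n,k)$. Say that $\xi$ \emph{pauses at $(n,k)$} if $k\leq n$, $d_n(\xi)$ is defined, $z\rs n\in T^\xi_n$, and
\begin{equation}\label{pause}
4^k\big(|Z_\xi(z\rs n,k)|+1\big)\leq|W_\xi(n,k)|+n.
\end{equation}
Let $e^\xi_j=2^{-n}$, where $n\leq j$ is least such that either $n=j$, or $\xi$ pauses at some $(n,k)$ with $j\leq n+k$. This family is $z$-timely. If $n\leq j$ qualifies for $j+1$ then it qualifies for $j$, so the family is non-increasing in $j$.\\

\noindent\emph{Claim 1. $\sum_{\xi\in X}e^\xi_{\ell(\xi)}<\infty$.}\\

Let $p(n,k)$ be the number of members of $W_\zeta(n,k)$ that pause at $(n,k)$. If there are any, let $\xi$ be the largest. By (\ref{freeze}), the others all lie in $Z_\xi(z\rs n,k)$, and $W_\xi(n,k)\subseteq W_\zeta(n,k)$. So (\ref{pause}) gives
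$$p(n,k)\leq4^{-k}\big(|W_\zeta(n,k)|+n\big).$$
An ordinal $\eta\in X$ lies in $W_\zeta(n,k)$ only if $n\geq\ell(\eta)-k$. Hence, by (\ref{kraft}),
$$\sum_n2^{-n}|W_\zeta(n,k)|\leq\sum_{\eta\in X}2^{k+1-\ell(\eta)}\leq2^{k+2}.$$
For $\xi\in X$, the value $e^\xi_{\ell(\xi)}$ is either $2^{-\ell(\xi)}$, or $2^{-n}$ for a pair such that $\xi$ is counted in $p(n,k)$. As $\sum_nn2^{-n}=2$, we obtain
$$\sum_{\xi\in X}e^\xi_{\ell(\xi)}\leq2+\sum_{n,k}2^{-n}p(n,k)\leq2+\sum_k4^{-k}(2^{k+2}+2)<\infty.$$
\qed\ (Claim 1)\\

\noindent\emph{Claim 2. For every $k$ there is an $n$ such that $\zeta$ pauses at $(n,k)$.}\\

Suppose this fails for $k$. Then (\ref{pause}) fails for $\xi=\zeta$ and all $n\geq4^k$. For these $n$, therefore, $z\rs n$ belongs to
$$S_n=\{\sigma\in2^n:\ 4^k|Z_\zeta(\sigma,k)|>|W_\zeta(n,k)|\}.$$
Each $\eta\in W_\zeta(n,k)$ lies in $Z_\zeta(\sigma,k)$ for at most $c$ strings $\sigma$. So $|S_n|\leq4^kc$. The sequence $S=\langle S_n:n<\omega\rangle$ is obtained from $\zeta$ by an operation, so it belongs to $L_\Sigma$.

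We finish with the bounded width argument familiar from \cite{Ch}. The class of reals $u$ with $u\rs n\in S_n$ for all $n\geq4^k$ is finite and $\Pi^0_1(S)$. So its members are recursive in $S$. Thus $z\in L_\Sigma$, contrary to hypothesis. \qed\ (Claim 2)\\

If $\zeta$ pauses at $(n,k)$, then $2^{n+k}e_{n+k}\geq2^k$. So $\sup_j2^je_j=\infty$, and Lemma \ref{room} applies. The family it gives is summable by Claim 1.

\qed\ (Lemma \ref{traced} and Theorem \ref{low})

\begin{corollary}\label{PR} If $z$ is not eventually writable and $z\oplus\zj\leq_\infty w$, then there is an ITTM-random $y$ with $y\oplus z\equiv_\infty\tilde y\equiv_\infty w$.
\end{corollary}

\pf First we find an ITTM-random $y_0\leq_\infty w$ such that $y_0\oplus z$ is not tame. If $z$ is not tame, Corollary \ref{basis} gives one. If $z$ is tame, then $z\notin L_\Sigma$ and there is a trap for $z$. Let $y_0$ be the leftmost point of $\bigcap_nK_n$. It is arithmetical in a real of $L_{\Sigma+1}[z]$, so it is writable from $w$. In both cases $\zj\leq_\infty y_0\oplus z$.

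The set $A=\{u:y_0\oplus u\text{ is ITTM-random}\}$ is conull by Theorem \ref{cs}(b). By Theorem \ref{tests} it has a Borel code writable from $y_0\oplus\zj$. So there is a perfect tree $T\leq_\infty y_0\oplus\zj$ with $[T]\subseteq A$. Let $u$ be the branch that follows $w$ at the splitting nodes of $T$, and put $y=y_0\oplus u$. Then
$$w\leq_\infty y\oplus\zj\leq_\infty y\oplus z\leq_\infty w.$$
Finally, $y$ is tame. So $y\oplus\zj$ is recursive in $\tilde y$, and $\tilde y\leq_\infty y\oplus\zj$ by Lemma \ref{tame}(c). \qed

\section{A question of Carl and Schlicht on continuous measures}

We identify a Borel probability measure $\nu$ on $2^\omega$ with a real coding the set of pairs $(\sigma,q)$ such that $q$ is rational and $\nu([\sigma])>q$. The measure is \emph{continuous} if it has no atoms. A real is \emph{$\nu$-random} if it lies in no $\nu$-null set that is ITTM-semi-decidable from $\nu$. Then $\NCR$ is the set of reals that are $\nu$-random for no continuous $\nu$. It has no perfect subset, since every perfect set carries a continuous measure.

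The set $\mathcal C_1=\{w:w\in L_{\omega_1^w}\}$ is $\Pi^1_1$ and has no perfect subset. Every constructible real is hyperarithmetic in one of its members (see \cite{Ke}).

\begin{theorem}\label{ncr} There is a continuous injection $h:2^\omega\to2^\omega$, with a code writable from $\zj$, such that every $h(w)$ is tame and $h[\mathcal C_1]\subseteq\NCR$.
\end{theorem}

\pf Here ``tree'' means perfect subtree of $2^{<\omega}$. For $\theta\in\{\zeta,\Sigma\}$ let $\mathbb P_\theta$ be the set of trees in $L_\theta$, ordered by inclusion. Such forcing was applied to ITTM degrees in \cite{W99}. The coding in the next lemma adapts the method used for non-amalgamable generics in \cite{HHKVW}.

\begin{lemma}\label{tree} Let $\langle D_n:n<\omega\rangle\in L_\Sigma$ be a sequence of dense open subsets of $\mathbb P_\zeta$. There is a tree $Q\in L_\Sigma$ such that:

(a) for each $x\in[Q]$ and each $n$ there are $T\in D_n$ and $j$ with $[Q]\cap[x\rs j]\subseteq[T]$;

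(b) if $y,y'\in[Q]$ are distinct, then $y\oplus y'$ is not tame.
\end{lemma}

\pf For a tree $T$ and a real $a$, let $T^{(a)}$ be the subtree that follows $a$ at the even-numbered splitting levels of $T$. Then $a$ is uniformly recursive in $T$ together with any branch of $T^{(a)}$.

We define a sequence of \emph{states}. Each is a finite list of trees from $\mathbb P_\zeta$ with pairwise incompatible stems, and the first consists of $2^{<\omega}$ alone. Round $n$ begins with a move that splits every tree of the list into its two halves above its stem. There follows one move for each position in the list, in order. In such a move we shrink the tree in that position to some $T'\in D_0\cap\dots\cap D_n$. At the same time we replace every other tree $T$ of the list by $T^{(a)}$, where $a\in L_\zeta$ codes $T'$ and $\zj\rs n$.

Let $Q$ consist of the initial segments of all the stems that occur. The recursion can be done in an admissible level of $L_\Sigma$ containing $L_\zeta$, $\zj$ and the given sequence. So $Q\in L_\Sigma$. At every state, each branch of $Q$ lies on exactly one tree of the list, which is determined by its stem. This gives (a).

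From some state on, distinct branches $y,y'$ lie on different trees. At each later shrinking move at least one of them lies on a tree that receives the code $a$. So $a$, and with it the next state, is uniformly recursive in the current state and $y\oplus y'$. Hence $\zj$ belongs to every admissible set containing $y\oplus y'$ and one sufficiently late state. If $y\oplus y'$ were tame, $L_\zeta[y\oplus y']$ would be such a set. Lemma \ref{tame}(d) would then give $\zj\in L_\zeta$, which is false. \qed\ (Lemma \ref{tree})\\

For $i\geq1$ and $\alpha<\Sigma$, say that $T\in\mathbb P_\Sigma$ \emph{holds $(i,\alpha)$} if $[T]\setminus C_{i,\gamma}$ is countable for every $\gamma\in[\alpha,\Sigma)$. This is $\Pi_1$ over $L_\Sigma$. Say that $T$ \emph{releases $i$} if no subtree of $T$ in $\mathbb P_\Sigma$ holds $(i,\alpha)$ for any $\alpha<\Sigma$. Both properties pass to subtrees. For $\theta\in\{\zeta,\Sigma\}$ and $\alpha<\theta$ put
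\begin{align*}
H_i&=\{T\in\mathbb P_\zeta:\ T\text{ releases }i,\text{ or holds }(i,\alpha)\text{ for some }\alpha<\zeta\},\\
E^\theta_{i,\alpha}&=\{T\in\mathbb P_\theta:\ T\text{ holds }(i,\alpha),\text{ or }[T]\cap C_{i,\gamma}=\varnothing\text{ for some }\gamma\in[\alpha,\theta)\}.
\end{align*}
By reflection $H_i$ is dense in $\mathbb P_\zeta$. By the effective perfect set theorem $E^\Sigma_{i,\alpha}$ is dense in $\mathbb P_\Sigma$, and reflection then shows that $E^\zeta_{i,\alpha}$ is dense in $\mathbb P_\zeta$. By $\Sigma_2$-elementarity the sets $H_i$ and $E^\zeta_{i,\alpha}$ are uniformly definable over $L_\zeta$, so they can be listed in an $\omega$-sequence in $L_\Sigma$. Let $Q$ be given by Lemma \ref{tree} for this sequence.

Next carry out an ordinary fusion below $Q$ in $\mathbb P_\Sigma$. We meet all the $E^\Sigma_{i,\alpha}$, and the dense sets $\{T:u\notin[T]\}$ for reals $u\in L_\Sigma$. This can be done in $L_{\lambda^{\zj}}[\zj]$, where $L_\Sigma$ is a countable set. We obtain a tree $Q'\subseteq Q$ that is writable from $\zj$. Let $h$ be the canonical homeomorphism from $2^\omega$ onto $[Q']$.\\

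\noindent\emph{Claim 1. Every $x\in[Q']$ is tame.}\\

The fusion provides trees $Q\supseteq R_0\supseteq R_1\supseteq\cdots$ in $\mathbb P_\Sigma$ whose stems converge to $x$, and which meet each of the dense sets just named. In particular $x\notin L_\Sigma$. Let $G$ be the set of trees in $\mathbb P_\Sigma$ that contain some $R_k$. By Lemma \ref{tree}(a), $G$ also meets every $H_i$ and $E^\zeta_{i,\alpha}$. Fix $i\geq1$ and $T\in G\cap H_i$.

\emph{Case 1. $T$ holds $(i,\alpha)$ for some $\alpha<\zeta$.} For $\gamma\in[\alpha,\Sigma)$ the set $[T]\setminus C_{i,\gamma}$ is countable and coded in $L_\Sigma$, so it is contained in $L_\Sigma$. Hence $x\in C_{i,\gamma}$ for all these $\gamma$, and so also for $\gamma=\Sigma$.

\emph{Case 2. $T$ releases $i$.} Any two members of $G$ have a common subtree in $\mathbb P_\Sigma$. So no member of $G$ holds any $(i,\alpha)$. Since $G$ meets every $E^\theta_{i,\alpha}$, we have $x\notin C_{i,\gamma}$ for cofinally many $\gamma<\zeta$ and for cofinally many $\gamma<\Sigma$. Hence $i\notin s_\zeta(x)$ and $i\notin s_\Sigma(x)$.

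So $(\zeta,\Sigma)$ is a loop for $x$. \qed\ (Claim 1)\\

\noindent\emph{Claim 2. If $\nu$ is continuous and tame, no member of $[Q]$ is $\nu$-random.}\\

The measure $\nu\times\nu$ is the image of $\mu$ under a map arithmetical in $\nu$: split a real into two halves and apply the inverse distribution function of $\nu$ to each. By Theorem \ref{cs}(a), $u\oplus\nu$ is tame for $\mu$-almost every $u$. So $y\oplus y'$ is tame for $(\nu\times\nu)$-almost every pair. The diagonal is null, so Lemma \ref{tree}(b) gives $\nu([Q])=0$.

With oracle $\nu$ and input $x$, a machine can run through the accidentally writable reals and halt on finding a tree $T$ with $x\in[T]$ and $\nu([T])=0$. The set it accepts is a countable union of $\nu$-null sets. It includes $[Q]$, because $Q\in L_\Sigma$. \qed\ (Claim 2)\\

Finally let $\nu$ be continuous and not tame. Then a code for $h$ is writable from $\nu$. The set $h[\mathcal C_1]$ is $\Pi^1_1$ in that code, so it is decidable from $\nu$ by \cite{HL}. It is $\nu$-measurable and has no perfect subset, so it is $\nu$-null. Together with Claim 2 this gives $h[\mathcal C_1]\subseteq\NCR$. \qed\ (Theorem \ref{ncr})

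\begin{corollary}\label{nolocal} No Borel set with a constructible code agrees with $\NCR$ on the tame reals. Hence there is no formula $\varphi$ with $\NCR=\{x:L_{\Sigma^x}[x]\models\varphi(x)\}$.
\end{corollary}

\pf Suppose $B$ were such a set. Then $h^{-1}[B]$ would be a Borel set with a code $c\in L$ and with no perfect subset. All its members would be hyperarithmetic in $c$. But it contains $\mathcal C_1$, and the hyperjump of $c$ is hyperarithmetic in a member of $\mathcal C_1$. This is a contradiction. For the second statement, $\{x:L_\Sigma[x]\models\varphi(x)\}$ is Borel with a code in $L$, since $\Sigma$ is countable in $L$. \qed\\

In particular $\NCR$ is neither semi-decidable nor co-semi-decidable, and it differs from $\{x:x\in L_{\lambda^x}\}$. A large cardinal hypothesis excludes many more descriptions. The next result should be compared with the work of Yu and Zhu \cite{YZ} on randomness over the whole of $L[\nu]$.

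\begin{theorem}\label{sharp} If $0^\sharp$ exists, then $0^\sharp\in\NCR$ and $\NCR$ is not $\Sigma^1_2$.
\end{theorem}

\pf We use the following facts from \cite[\S\S9, 14]{Ka}. The theories $y$ satisfying the syntactic conditions in the definition of $0^\sharp$ form an arithmetical set. Each gives, effectively in a limit ordinal $\alpha$, a model $\Gamma(y,\alpha)$ generated by $\alpha$ indiscernibles. For limit $\eta<\alpha$, the ordinals of $\Gamma(y,\eta)$ are those below the $\eta$th indiscernible. If $\Gamma(y,\alpha)$ is wellfounded, it is some $L_\delta$ with the indiscernibles closed and unbounded in $\delta$, and $y$ is the theory of any increasing $\omega$-sequence of them. For $y=0^\sharp$ all these models are wellfounded.

Let $\nu$ be continuous and put $\alpha=\omega_1^\nu$. Let $A$ be the set of such $y$ for which $\Gamma(y,\alpha)$ is wellfounded. Then $0^\sharp\in A$. Also $A$ is $\Pi^1_1$ in a real writable from $\nu$, and so it is decidable from $\nu$.

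Suppose $y,y'\in A$ lie in one admissible set of height $\alpha$. The heights of the models $\Gamma(y,\eta)$, for limit $\eta<\alpha$, are given by a continuous increasing $\Sigma_1$ function over that set, with values below $\alpha$. The same holds for $y'$. So $\Gamma(y,\alpha)$ and $\Gamma(y',\alpha)$ are both $L_\alpha$. By admissibility the two functions have infinitely many common values. These are indiscernibles of both kinds, so $y=y'$.

By Sacks' theorem \cite{Sa}, $\omega_1^{u\oplus\nu}=\alpha$ for $\mu$-almost every $u$. Transferring this to $\nu\times\nu$ as in Claim 2, we see that almost every pair lies in an admissible set of height $\alpha$. So $A\times A$ is contained in the diagonal up to a null set, and $\nu(A)=0$. Thus $0^\sharp\in\NCR$.

By the Mansfield--Solovay theorem, a $\Sigma^1_2$ set with no perfect subset is contained in $L$. So $\NCR$ is not $\Sigma^1_2$. \qed\\

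\rem These results restrict the form that a description of $\NCR$ can take. They do not identify all its members. We also do not know whether $\NCR$ can contain a non-constructible real if $0^\sharp$ does not exist.

\small
\begin{thebibliography}{99}

\bibitem{AM} P.-E. Angl\`es d'Auriac and B. Monin. Genericity and randomness with ITTMs. \emph{Journal of Symbolic Logic}, 84, 2019.

\bibitem{BGKNT} L. Bienvenu, N. Greenberg, A. Ku\v{c}era, A. Nies, and D. Turetsky. Coherent randomness tests and computing the $K$-trivial sets. \emph{Journal of the European Mathematical Society}, 18, 2016.

\bibitem{CS} M. Carl and P. Schlicht. Randomness via infinite computation and effective descriptive set theory. \emph{Journal of Symbolic Logic}, 83, 2018. arXiv:1612.02982.

\bibitem{Ch} G.J. Chaitin. Information-theoretic characterizations of recursive infinite strings. \emph{Theoretical Computer Science}, 2, 1976.

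\bibitem{CNY} C.T. Chong, A. Nies, and L. Yu. Lowness of higher randomness notions. \emph{Israel Journal of Mathematics}, 166, 2008.

\bibitem{CY} C.T. Chong and L. Yu. Randomness in the higher setting. \emph{Journal of Symbolic Logic}, 80, 2015.

\bibitem{DM} A.R. Day and J.S. Miller. Cupping with random sets. \emph{Proceedings of the American Mathematical Society}, 142, 2014.

\bibitem{GM} N. Greenberg and B. Monin. Higher randomness and genericity. \emph{Forum of Mathematics, Sigma}, 5, 2017.

\bibitem{HHKVW} M.E. Habi\v{c}, J.D. Hamkins, L.D. Klausner, J. Verner, and K.J. Williams. Set-theoretic blockchains. \emph{Archive for Mathematical Logic}, 58, 2019.

\bibitem{HL} J.D. Hamkins and A. Lewis. Infinite time Turing machines. \emph{Journal of Symbolic Logic}, 65, 2000.

\bibitem{HN} G. Hjorth and A. Nies. Randomness via effective descriptive set theory. \emph{Journal of the London Mathematical Society}, 75, 2007.

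\bibitem{Ka} A. Kanamori. \emph{The Higher Infinite}. Second edition, Springer, 2003.

\bibitem{Ke} A.S. Kechris. The theory of countable analytical sets. \emph{Transactions of the American Mathematical Society}, 202, 1975.

\bibitem{Mo} Y.N. Moschovakis. \emph{Descriptive Set Theory}. Second edition, American Mathematical Society, 2009.

\bibitem{Ni} A. Nies. Lowness properties and randomness. \emph{Advances in Mathematics}, 197, 2005.

\bibitem{PR} D.B. Posner and R.W. Robinson. Degrees joining to $0'$. \emph{Journal of Symbolic Logic}, 46, 1981.

\bibitem{RS} J. Reimann and T.A. Slaman. Measures and their random reals. \emph{Transactions of the American Mathematical Society}, 367, 2015.

\bibitem{Sa} G.E. Sacks. \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{TZ} S.A. Terwijn and D. Zambella. Computational randomness and lowness. \emph{Journal of Symbolic Logic}, 66, 2001.

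\bibitem{W99} P.D. Welch. Minimality arguments for infinite time Turing degrees. In \emph{Sets and Proofs}. Cambridge University Press, 1999.

\bibitem{W00} P.D. Welch. Eventually infinite time Turing machine degrees: infinite time decidable reals. \emph{Journal of Symbolic Logic}, 65, 2000.

\bibitem{W09} P.D. Welch. Characteristics of discrete transfinite time Turing machine models: halting times, stabilization times, and normal form theorems. \emph{Theoretical Computer Science}, 410, 2009.

\bibitem{W21} P.D. Welch. Characterisations of variant transfinite computational models: infinite time Turing, ordinal time Turing, and Blum-Shub-Smale machines. \emph{Computability}, 10, 2021. arXiv preprint, December 2020.

\bibitem{YZ} L. Yu and Y. Zhu. On the reals which cannot be random. In \emph{Computability and Complexity}, Lecture Notes in Computer Science 10010. Springer, 2017.

\end{thebibliography}

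\end{document}
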